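\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Infinitesimal containment and Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fr\k{a}czyk's theorem that the Bernoulli shift of a countably infinite group $\Gamma$ is infinitesimally contained in the left-regular action. We take the labels to be Gaussian and attach to each set the logarithmic gradient of its smoothed indicator. De Bruijn's identity gives the norm of this vector, Pythagoras' theorem shows that it changes little on passing to a subset, and its level sets supply the required finite subsets of $\Gamma$. Sets of measure at most $\delta$ are modelled with relative error $O(1/\sqrt{\log(1/\delta)})$, where the constant is absolute. The same vectors show directly that sparse factor of iid subsets of exact groups are approximately hyperfinite.
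\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from measured group theory}
A graphing of cost close to one has degree at most two outside a set of small measure. To decide whether an action has such graphings, one would therefore like to know what its small subsets can look like. Fr\k{a}czyk \cite{Fr} answered this for the Bernoulli shift: up to scaling, small subsets have the same local statistics as finite subsets of the group. His proof rests on a long and delicate entropy estimate. In this paper we replace that estimate by an orthogonality relation in a Hilbert space.

\subsection{Infinitesimal containment}
Throughout, $\Gamma$ is a countably infinite group, acting on itself by left translations with the counting measure $|\cdot|$. All sets are measurable.

\begin{defn}[\cite{Fr}]\label{def-inf}
Let $(X,\mu)$ and $(Y,\nu)$ be measure preserving actions of $\Gamma$. The first is \emph{infinitesimally contained} in the second if, given a finite $F\subset\Gamma$, $k\in\mathbb N$ and $\varepsilon>0$, there is $\delta>0$ such that the following holds. Whenever $A_1,\ldots,A_k\subset X$ satisfy $0<\mu(A_i)\le\delta$, there are $B_1,\ldots,B_k\subset Y$ and $\lambda>0$ with
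$$|\mu(A_i\cap\gamma A_j)-\lambda\nu(B_i\cap\gamma B_j)|\le\varepsilon\max_l\mu(A_l)\qquad\text{for all } i,j\le k,\ \gamma\in F.$$
\end{defn}

The first sentence of the next statement is the main theorem of \cite{Fr}. The second comes out of our proof.

\begin{thm}\label{mthm-inf}
The action $\Gamma\curvearrowright([0,1]^\Gamma,{\rm Leb}^\Gamma)$ is infinitesimally contained in $\Gamma$. For $0<\varepsilon\le1$ one can take $\delta=\exp(-25/\varepsilon^2)$, regardless of $\Gamma$, $F$ and $k$.
\end{thm}

The assumption that $\Gamma$ is infinite is implicit in \cite{Fr}. It is necessary, since a finite group cannot model $|\Gamma|+1$ disjoint sets of equal measure.

\subsection{Sparse factor of iid subsets}
A set $A\subset[0,1]^\Gamma$ of positive measure and a random point $x\in[0,1]^\Gamma$ determine the \emph{factor of iid subset} $E=\{g\in\Gamma\mid g^{-1}x\in A\}$. Its \emph{density} is the measure of $A$. Let $S\subset\Gamma$ be finite, symmetric and non-empty, and join $g$ to $gs$ by an edge for each $s\in S$. We call $E$ \emph{$(S,k,\varepsilon)$-hyperfinite} if there is a jointly invariant random subset $C\subset E$ such that $\mathbb P(1\in C)\le\varepsilon\,\mathbb P(1\in E)$ and every connected component of $E\setminus C$ has at most $k$ vertices.

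Cs\'oka, Mester and Pete \cite{CMP} showed that sparse factor of iid subsets of free groups can be cheaply cut into finite pieces, and asked about exact groups. The positive answer is the principal application in \cite{Fr}. It is deduced there from Theorem \ref{mthm-inf} by way of amenable actions, unimodular random subsets and a theorem of Schramm \cite{Sch}. We prove it directly, with a density threshold that does not depend on the group.

\begin{thm}\label{mthm-hyp}
Let $\Gamma$ be exact, let $S$ be as above and let $0<\varepsilon\le1$. There is $k$ such that every factor of iid subset of density at most $\exp(-(50|S|/\varepsilon)^2)$ is $(S,k,\varepsilon)$-hyperfinite.
\end{thm}

\subsection{Score maps}
Replace the uniform labels by standard Gaussians, and let $P_t$ be the Ornstein--Uhlenbeck semigroup. Given a configuration $x$ and a copy $y$ of $x$ exposed to noise for time $t$, consider the vector
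$$u_A=1_A(x)\,\nabla\log P_t1_A(y).$$
We call $A\mapsto u_A$ the \emph{score map}. Up to a factor depending on $t$, the $g$-th entry of $u_A$ says how far our estimate of $x_g$ from $y$ moves when we learn that $x\in A$. After integration over all variables, including $t$,
$$\|u_A\|^2=\mu(A)\log\frac1{\mu(A)}.$$
If $U=V\sqcup V'$, then $u_V$ is orthogonal to $u_{V'}$, and $u_U$ is orthogonal to $u_V+u_{V'}-u_U$. Hence
$$\|u_V+u_{V'}-u_U\|^2=\|u_V\|^2+\|u_{V'}\|^2-\|u_U\|^2\le\mu(U)\log2.$$
For small $U$ this is negligible compared with $\|u_U\|^2$. This computation is the core of the proof.

The overall plan is due to Fr\k{a}czyk: spread the entropy of a set equivariantly over its points and the coordinates, and compare the regions under the resulting graphs. His \emph{entropy support maps}, inspired by Cs\'oka, Harangi and Vir\'ag \cite{CHV}, do this by revealing bits in a random order. Comparing the weights of two nested sets then takes a series of estimates for the binary entropy function, stopping times, and a division of the domain into five regions \cite[Section 5]{Fr}. In our setting the weights are squares, and the last display does all of that work. We also have no need for the general theory of containment, conformal homomorphisms, or the Ab\'ert--Weiss theorem, which \cite{Fr} uses to finish the argument.

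The individual tools are classical. The norm formula is de Bruijn's identity \cite{Stam}, in the form used by Bakry and \'Emery \cite{BE}. The field $\nabla\log P_t1_A$ is, up to a change of variables, F\"ollmer's drift \cite{Fo,Le}. Viewing scores as conditional expectations goes back to Stam and Blachman \cite{Stam,Bl}, and passing from functions to their level sets is Namioka's trick \cite{Na}. Lemma \ref{lem-cone} is the argument with disjoint translates from \cite[Section 2]{Fr}; Bevilacqua and Bowen \cite{BB} prove a similar statement for limit-regular actions. The rounding in Section \ref{sec-hyp} is that of Kleinberg and Tardos \cite{KT}. Our contribution is to apply these tools to small sets through the orthogonality above.

\subsection{Structure of the paper}
Section \ref{sec-score} constructs the score map and Section \ref{sec-proof} proves Theorem \ref{mthm-inf}. These two sections use only standard facts about Gaussian measure on $\R^n$. Section \ref{sec-hyp} proves Theorem \ref{mthm-hyp} and is not needed for the main theorem. Section \ref{sec-q} poses a question.

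\section{Score maps}\label{sec-score}

Let $I$ be a countable set and let $\mu$ be the product of standard Gaussian measures on $X=\R^I$. A \emph{cylinder set} is a Borel subset of $X$ depending on finitely many coordinates. Put
$$\Omega=X\times X\times(0,\infty),\qquad m=\mu\times\mu\times{\rm Leb},$$
and write $\omega=(x,z,t)$ for a point of $\Omega$. A permutation $\sigma\in\Sym(I)$ acts by $(\sigma x)_i=x_{\sigma^{-1}i}$ and $\sigma\omega=(\sigma x,\sigma z,t)$, preserving $m$. Norms and inner products without subscripts are those of $L^2(\Omega\times I)$, with the counting measure on $I$. For $V\subset X$, the product $1_Vu$ means $1_V(x)u(\omega,i)$.

\begin{thm}\label{thm-score}
One can assign to each cylinder set $A$ a Borel function $u_A\colon\Omega\times I\to\R$ so that:
\begin{enumerate}
\item $u_A(\omega,i)=0$ unless $x\in A$ and $i$ belongs to a finite set depending only on $A$.
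\item $u_{\sigma A}(\sigma\omega,\sigma i)=u_A(\omega,i)$ for all $\sigma\in\Sym(I)$.
\item $\|u_A\|^2=\mu(A)\log(1/\mu(A))$, read as $0$ if $\mu(A)=0$.
\item If $V\subset U$ are cylinder sets, then $\|u_V-1_Vu_U\|^2\le\mu(U)\log2$.
\end{enumerate}
\end{thm}

For $\omega=(x,z,t)$ put $y=e^{-t}x+\sqrt{1-e^{-2t}}\,z$, and let $P_tf(x)=\int f(y)\,d\mu(z)$. For fixed $t$, the pair $(x,y)$ is Gaussian and has the same law as $(y,x)$. Therefore
\begin{equation}\label{eq-cond}
y\text{ has law }\mu\qquad\text{and}\qquad\mathbb P(x\in A\mid y)=P_t1_A(y).
\end{equation}
If $A$ is a cylinder set of positive measure, then $P_t1_A$ is a smooth, strictly positive function of the finitely many coordinates on which $A$ depends.

\begin{defn}
For a cylinder set $A$ of positive measure let
$$u_A(\omega,i)=1_A(x)\,(\partial_i\log P_t1_A)(y).$$
If $\mu(A)=0$, let $u_A=0$.
\end{defn}

The following is de Bruijn's identity. We include the usual proof.

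\begin{lem}\label{lem-dB}
For a cylinder set $A$ of positive measure,
$$\int_0^\infty\!\!\int\frac{|\nabla P_t1_A|^2}{P_t1_A}\,d\mu\,dt=\mu(A)\log\frac1{\mu(A)}.$$
\end{lem}
\begin{proof}
We may work in $\R^n$. Let $\eta>0$, $f_t=\eta+P_t1_A$ and $\Phi(r)=r\log r$. The function $f_t$ takes values in $[\eta,1+\eta]$. Its spatial derivatives are bounded, locally uniformly in $t>0$, and $\partial_tf_t=\Delta f_t-x\cdot\nabla f_t$. Gaussian integration by parts gives
$$\frac d{dt}\int\Phi(f_t)\,d\mu=\int(1+\log f_t)(\Delta f_t-x\cdot\nabla f_t)\,d\mu=-\int\frac{|\nabla f_t|^2}{f_t}\,d\mu.$$
In $L^2(\mu)$ we have $f_t\to\eta+1_A$ as $t\to0$ and $f_t\to\eta+\mu(A)$ as $t\to\infty$. Hence
$$\int_0^\infty\!\!\int\frac{|\nabla P_t1_A|^2}{\eta+P_t1_A}\,d\mu\,dt=\int\Phi(\eta+1_A)\,d\mu-\Phi(\eta+\mu(A)).$$
Let $\eta\downarrow0$ and apply monotone convergence on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-score}]
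Point (1) is clear, and (2) follows by differentiating the identity $P_t1_{\sigma A}(\sigma y)=P_t1_A(y)$.

Let $V\subset U$ be cylinder sets. We may assume $\mu(U)>0$. By \eqref{eq-cond}, conditioning on $y$ replaces the factor $1_V(x)$ in $u_Vu_U$ by $P_t1_V(y)$, so
\begin{equation}\label{eq-inner}
\langle u_V,u_U\rangle=\int_0^\infty\!\!\int\frac{\nabla P_t1_V\cdot\nabla P_t1_U}{P_t1_U}\,d\mu\,dt.
\end{equation}
For $V=U$ all integrands are non-negative, and Lemma \ref{lem-dB} gives (3). For general $V$, absolute convergence then follows from the Cauchy--Schwarz inequality. Both sides vanish if $\mu(V)=0$.

The right side of \eqref{eq-inner} is linear in $1_V$. With $V'=U\setminus V$, this means that $\langle u_V+u_{V'},u_U\rangle=\|u_U\|^2$. Also $\langle u_V,u_{V'}\rangle=0$ by (1). Thus, by (3),
\begin{align*}
\|u_V+u_{V'}-u_U\|^2&=\|u_V\|^2+\|u_{V'}\|^2-\|u_U\|^2\\
&=\mu(V)\log\frac{\mu(U)}{\mu(V)}+\mu(V')\log\frac{\mu(U)}{\mu(V')}\le\mu(U)\log2.
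\end{align*}
Since $u_V-1_Vu_U=1_V(u_V+u_{V'}-u_U)$, this proves (4).
\end{proof}

\begin{cor}\label{cor-overlap}
Let $0<M\le1/e$ and $L=\log(1/M)$. For cylinder sets $A,A'$ of measure at most $M$,
$$\left|\frac1L\int_{\Omega\times I}\min(u_A^2,u_{A'}^2)-\mu(A\cap A')\right|\le\frac{4M}{\sqrt L}.$$
\end{cor}
\begin{proof}
Put $D=A\cap A'$ and $v=\min(|u_A|,|u_{A'}|)$. By Theorem \ref{thm-score} (1), $v$ vanishes unless $x\in D$, so pointwise
$$(v-|u_D|)^2\le(1_Du_A-u_D)^2+(1_Du_{A'}-u_D)^2.$$
By (4), the norms $\|v\|$ and $\|u_D\|$ differ by at most $\sqrt{2M\log2}$. By (3),
$$0\le\|u_D\|^2-L\mu(D)=\mu(D)\log\frac M{\mu(D)}\le\frac Me.$$
Together these give
$$\left|\|v\|-\sqrt{L\mu(D)}\right|\le\sqrt{2M\log2}+\sqrt{M/e}\le2\sqrt M.$$
As $r\log(1/r)$ increases on $[0,1/e]$, we have $\|v\|^2\le\|u_A\|^2\le LM$. Hence $\|v\|+\sqrt{L\mu(D)}\le2\sqrt{LM}$. Multiply this by the previous inequality and divide by $L$.
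\end{proof}

\section{Proof of Theorem \ref{mthm-inf}}\label{sec-proof}

From now on $I=\Gamma$. Applying the Gaussian distribution function in every coordinate identifies $\Gamma\curvearrowright(X,\mu)$ with $\Gamma\curvearrowright([0,1]^\Gamma,{\rm Leb}^\Gamma)$.

Fix $k$ and a finite $F\subset\Gamma$. To a tuple $\mathbf A=(A_1,\ldots,A_k)$ of subsets of $X$, or a tuple $\mathbf B=(B_1,\ldots,B_k)$ of finite subsets of $\Gamma$, associate the vector
$$\st(\mathbf A)=\big(\mu(A_i\cap\gamma A_j)\big)_{i,j\le k,\,\gamma\in F},\qquad\st(\mathbf B)=\big(|B_i\cap\gamma B_j|\big)_{i,j\le k,\,\gamma\in F}.$$
Let $\cK\subset\R^{k^2|F|}$ be the closure of the set of all $\lambda\st(\mathbf B)$ with $\lambda>0$. We measure distances in the supremum norm.

\begin{lem}\label{lem-cone}
The set $\cK$ is a convex cone.
\end{lem}
\begin{proof}
Given $\mathbf B$ and $\mathbf B'$, put $F'=F\cup\{1\}$. Since $\Gamma$ is infinite, there is $g\in\Gamma$ for which the finite sets $F'\bigcup_iB_i$ and $F'\bigcup_iB_i'g$ are disjoint. The tuple $(B_i\cup B_i'g)_{i\le k}$ then has vector $\st(\mathbf B)+\st(\mathbf B')$. Iterating and clearing denominators, we find that $\cK$ contains every positive rational combination of vectors $\st(\mathbf B)$. Now take the closure.
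\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm-inf}]
Let $M=\max_i\mu(A_i)$ satisfy $0<M<1/e$, and put $L=\log(1/M)$. We will show that
\begin{equation}\label{eq-goal}
\dist(\st(\mathbf A),\cK)\le\frac{4M}{\sqrt L}.
\end{equation}
For $M\le\exp(-25/\varepsilon^2)$ the right side is strictly less than $\varepsilon M$, so this proves the theorem. Both sides of \eqref{eq-goal} are continuous in $\mathbf A$ for the metric $\mu(A\triangle A')$. We may therefore assume that the $A_i$ are cylinder sets.

For a cylinder set $A$, a point $\omega\in\Omega$ and $r>0$, define
$$B_A(\omega,r)=\{g\in\Gamma\mid u_A(g\omega,g)^2>r\}.$$
By Theorem \ref{thm-score} (1) this set is finite, and by (2) we have $B_{\gamma A}(\omega,r)=\gamma B_A(\omega,r)$. As $m$ is invariant,
\begin{align*}
\int_\Omega\int_0^\infty|B_{A_i}(\omega,r)\cap\gamma B_{A_j}(\omega,r)|\,dr\,dm
&=\sum_{g\in\Gamma}\int_\Omega\min\big(u_{A_i}(g\omega,g)^2,u_{\gamma A_j}(g\omega,g)^2\big)\,dm\\
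&=\int_{\Omega\times\Gamma}\min(u_{A_i}^2,u_{\gamma A_j}^2).
\end{align*}
By Corollary \ref{cor-overlap}, the vector
$$\frac1L\int_\Omega\int_0^\infty\st\big(B_{A_1}(\omega,r),\ldots,B_{A_k}(\omega,r)\big)\,dr\,dm$$
lies within $4M/\sqrt L$ of $\st(\mathbf A)$. The integrand takes countably many values, so this vector is a convergent sum of non-negative multiples of vectors $\st(\mathbf B)$. By Lemma \ref{lem-cone} it belongs to $\cK$, which proves \eqref{eq-goal}.
\end{proof}

\begin{remark}
Let $\Gamma$ act on any countable set $I$. Applied to the sets $\{(\omega,i,r)\mid0<r<u_A(\omega,i)^2\}$, Corollary \ref{cor-overlap} shows that $([0,1]^I,{\rm Leb}^I)$ is infinitesimally contained in the diagonal action on $\Omega\times I\times(0,\infty)$. For $I=\Gamma/H$ this is the counterpart of the result on coset actions in \cite[Section 6]{Fr}, with a $\sigma$-finite auxiliary space.
\end{remark}

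\section{Proof of Theorem \ref{mthm-hyp}}\label{sec-hyp}

We use exactness in the following standard form. Here $s\beta$ denotes the left translate of a measure $\beta$ on $\Gamma$.

\begin{lem}[{\cite[Theorem 5.1.6]{BO}}]\label{lem-exact}
Let $\Gamma$ be exact, $S\subset\Gamma$ finite and $\eta>0$. There are a finite set $K\subset\Gamma$ and probability measures $\beta_g$, $g\in\Gamma$, supported on $K$, such that $\|\beta_{sg}-s\beta_g\|_1\le\eta$ for all $s\in S$ and $g\in\Gamma$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{mthm-hyp}]
Apply Lemma \ref{lem-exact} with $\eta=\varepsilon/(4|S|)$ and let $k=|K|$. Suppose first that $E$ comes from a cylinder set $A$, with $a=\mu(A)>0$ and $L=\log(1/a)\ge(40|S|/\varepsilon)^2$. We will construct a cut set $C$ with $\mathbb P(1\in C)\le\frac34\varepsilon a$. Put
$$w_A(x,g)=\int_0^\infty\!\!\int u_A(x,z,t,g)^2\,d\mu(z)\,dt,\qquad p(x)=\sum_{g\in\Gamma}w_A(x,g)\beta_g.$$
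Then $p(x)$ is a measure on $K$ of mass $W(x)=\sum_gw_A(x,g)$, which is finite almost surely.

\smallskip
\textbf{Step 1.} \emph{The mass is large on most of $A$.} The function $W$ depends only on the coordinates that determine $A$, so $V=\{x\in A\mid W(x)<L/4\}$ is a cylinder set. By Theorem \ref{thm-score} (3) and (4),
$$\sqrt{L\mu(V)}\le\|u_V\|\le\|1_Vu_A\|+\sqrt a\le\tfrac12\sqrt{L\mu(V)}+\sqrt a.$$
Hence $\mu(V)\le4a/L$.

\smallskip
\textbf{Step 2.} \emph{The map $p$ is almost equivariant on $A$.} Let $s\in S$ and $D_s=A\cap s^{-1}A$. By Theorem \ref{thm-score} (2), $w_A(sx,sg)=w_{s^{-1}A}(x,g)$. It follows that
$$\|p(sx)-sp(x)\|_1\le d_s(x)+\eta W(x),\qquad\text{where }d_s(x)=\sum_g|w_{s^{-1}A}(x,g)-w_A(x,g)|.$$
By (4), both $1_{D_s}u_A$ and $1_{D_s}u_{s^{-1}A}$ are within $\sqrt a$ of $u_{D_s}$. The Cauchy--Schwarz inequality and (3) give
$$\int_{D_s}d_s\,d\mu\le\|1_{D_s}(u_A-u_{s^{-1}A})\|\,\|u_A+u_{s^{-1}A}\|\le4a\sqrt L.$$

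\smallskip
\textbf{Step 3.} \emph{Rounding.} For $g\in E$ let
$$R_g=\{(c,r)\in\Gamma\times(0,\infty)\mid r<p(g^{-1}x)(g^{-1}c)\}.$$
This is a subset of $gK\times(0,\infty)$ of measure $|R_g|=W(g^{-1}x)$. Take a Poisson process of unit intensity on $\Gamma\times(0,\infty)\times(0,\infty)$, independent of $x$, and regard the last coordinate as time. Let $\pi(g)$ be the earliest point of the process lying over $R_g$, with $\pi(g)=*$ if $R_g$ is empty. Let $C$ consist of those $g\in E$ for which either $g^{-1}x\in V$, or $\pi(g')\ne\pi(g)$ for some neighbour $g'\in E$ of $g$.

The pair $(E,C)$ is invariant in law. On a component of $E\setminus C$, the function $\pi$ is constant and different from $*$. If its value has first coordinate $c$, then the component lies in $cK^{-1}$, so it has at most $k$ vertices.

The element $s^{-1}$ lies in $E$ exactly when $sx\in A$. Given $x\in D_s\setminus V$, we have $\pi(1)\ne\pi(s^{-1})$ exactly when the earliest point over $R_1\cup R_{s^{-1}}$ lies over $R_1\triangle R_{s^{-1}}$. This has probability
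$$\frac{|R_1\triangle R_{s^{-1}}|}{|R_1\cup R_{s^{-1}}|}\le\frac{\|p(sx)-sp(x)\|_1}{W(x)}\le\frac{4d_s(x)}L+\eta.$$
Integrating and summing over $s\in S$, we obtain from Steps 1 and 2 that
$$\mathbb P(1\in C)\le\frac{4a}L+|S|\left(\frac{16a}{\sqrt L}+\eta a\right)\le\frac{20|S|a}{\sqrt L}+\frac{\varepsilon a}4\le\frac34\varepsilon a.$$

Finally, let $A$ be any set with $0<\mu(A)\le\exp(-(50|S|/\varepsilon)^2)$. Choose a cylinder set $A'$ with $\mu(A\triangle A')\le\varepsilon\mu(A)/8$. Then $0<\mu(A')\le\frac98\mu(A)$, so the construction applies to $A'$ and yields a pair $(E',C')$. Put $C=E\setminus(E'\setminus C')$. The components of $E\setminus C$ have at most $k$ vertices, and
$$\mathbb P(1\in C)\le\left(\tfrac18+\tfrac34\cdot\tfrac98\right)\varepsilon\mu(A)\le\varepsilon\mu(A).\qedhere$$
\end{proof}

\section{Questions}\label{sec-q}
In Theorem \ref{thm-score} (4), the squared error is smaller than $\|u_U\|^2$ by a factor of order $\log(1/\mu(U))$. The square root in \eqref{eq-goal} appears only when we pass from $L^2$ to $L^1$.

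\begin{question}
Does Theorem \ref{mthm-inf} hold with $\delta=\exp(-c/\varepsilon)$ for an absolute constant $c$?
\end{question}

\end{document}
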